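\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\F{\mathbb{F}_q}
\def\S{\mathcal{S}}
\def\supp{\operatorname{supp}}
\title{A sharp stability theorem for partial covers of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that if $q+a$ hyperplanes of $\PG(n,q)$, $0\leq a\leq q-3$, leave fewer than $2(q-a-1)q^{n-2}$ points uncovered, then these points lie in one hyperplane. More generally, if $k(q-1)+a+1$ hyperplanes, $1\leq k\leq n-1$, leave fewer than $2(q-a-1)q^{n-k-1}$ points uncovered, then these points lie in a subspace of codimension $k$. We also determine the threshold in the remaining case $a=q-2$. All these thresholds are sharp, for every $n$ and every $q\geq3$. The same thresholds hold for the supports of codewords of generalized Reed--Muller codes.
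\end{abstract}

\section{Introduction}

Throughout, $q\geq 3$ is a power of a prime $p$, and $\PG(n,q)$ and $\AG(n,q)$ are the projective and the affine space of dimension $n$ over $\F$. A set $\S$ of hyperplanes of $\PG(n,q)$ is a {\em cover} if its union is the whole space, and a {\em partial cover} otherwise. The points on no member of $\S$ are its {\em holes}. (For $q=2$, the holes always form an affine subspace, which is why we omit this case.)

The {\em degree} of a function $f:\AG(n,q)\to\F$ is the least degree of a polynomial representing it. Its {\em support} $\supp f$ is the set of points where $f\neq0$, and its {\em weight} is $|\supp f|$. The functions of degree at most $d$ form the generalized Reed--Muller code $\mathrm{RM}_q(d,n)$. For $S\subseteq\AG(n,q)$, we write $\dim S$ for the dimension of the affine span of $S$.

Our starting point is the main theorem of Dodunekov, Storme and Van de Voorde.

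\begin{result}\cite{DSV}\label{dsv}
Suppose that a partial cover of $\PG(n,q)$ has $q+a$ hyperplanes, $0\leq a<(q-2)/3$, and at most $q^{n-1}$ holes. Then the holes lie in a hyperplane, and there are at least $q^{n-1}-aq^{n-2}$ of them. For $q$ prime, the partial cover contains $q$ hyperplanes through a common $(n-2)$-space.
\end{result}

The lower bound on the number of holes is now known for any number of hyperplanes: Bishnoi, Clark, Potukuchi and Schmitt \cite{BCPS} deduce it from the Alon--F\"uredi theorem. In the plane, the structural part is also understood. Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS} show that $q+a$ lines whose holes are not collinear have at least $2(q-a-1)$ holes. This is also an instance of a Cayley--Bacharach lemma; see \cite[Proposition 7.3]{Cou} and \cite[Lemma 2.4]{BCD}.

In Theorem \ref{main}, we find the exact threshold in every dimension and for every number of hyperplanes from $q$ to $n(q-1)$. It is given by the numbers
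$$M(j,r)=\begin{cases}
2rq^j&\text{if }2\leq r\leq q-1,\\
3q^j&\text{if $r=1$, and $q\geq4$ or $j=0$},\\
8\cdot3^{j-1}&\text{if $r=1$, $q=3$ and $j\geq1$}.
\end{cases}$$
We show that $k(q-1)+a+1$ hyperplanes with fewer than $M(n-k-1,q-1-a)$ holes have all their holes in a subspace of codimension $k$. In particular, the correct range in Result \ref{dsv} is $a<(q-2)/2$.

We prove the corresponding statement for all words of $\mathrm{RM}_q(k(q-1)+a,n)$. There it was known that the words of minimum weight lie in a subspace of codimension $k$ \cite{DGM}. The second weight is determined in \cite{Er,Geil,Rol,Bru}. Where it equals our threshold, as for $a=0$ or $q=3$, our statement follows from these papers. Words of the second and third weight are studied by Leducq \cite{Led2,Led3}, and the binary words of less than twice the minimum weight are classified in \cite{KT}. The closest result is a recent one of Lou, Li and Wang, on the case $k=n-2$, $a=3$.

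\begin{result}\cite[Theorem 1.2]{LLW}\label{llw}
For $q\geq11$ and $n\geq3$, the least weight of a word of $\mathrm{RM}_q((n-2)(q-1)+3,n)$ whose support is not contained in a plane lies between $2q^2-10q-1$ and $2q(q-4)$. For $q=9$, it is $90$.
\end{result}

Corollary \ref{rm} shows that the upper value is the correct one, and gives the exact value for all $k$ and $a$.

Slicing a codeword by parallel hyperplanes and multiplying it by affine functions are standard tools, going back to \cite{DGM,Er}. Counting standard monomials is the footprint method, as in \cite{Geil}. We combine these with the Gorenstein algebra that Macaulay duality attaches to the leading form of a codeword. We use the following results.

\begin{result}\cite{KLP,DGM}\label{dual}
For $0\leq d<n(q-1)$, the dual of the code $\mathrm{RM}_q(d,n)$ is $\mathrm{RM}_q(n(q-1)-d-1,n)$.
\end{result}

\begin{result}[Macaulay, see {\cite[Theorem 4.2.10]{BH}}]\label{mac}
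Let $h_0,h_1,\dots$ be the dimensions of the homogeneous parts of a graded quotient of a polynomial ring over a field. If $h_i\leq i$ for some $i\geq 1$, then $h_i\geq h_{i+1}\geq h_{i+2}\geq\cdots$.
\end{result}

\begin{result}[{\cite{Blo} for $n=2$; see \cite[Result 4]{DSV}}]\label{prime}
For $q$ an odd prime, a cover of $\PG(n,q)$ with fewer than $3(q+1)/2$ hyperplanes contains all hyperplanes through some $(n-2)$-space.
\end{result}

\section{Functions on $\AG(n,q)$ and their algebras}

The {\em defect} $\delta(f)$ of a non-zero function $f$ on $\AG(n,q)$ is the largest $t$ such that $\sum_x f(x)G(x)=0$ for all polynomials $G$ of degree less than $t$. We put $\delta(0)=\infty$. By Result \ref{dual},
$$\delta(f)=n(q-1)-\deg f\qquad\text{for } f\neq0.$$
By definition, $\delta(gf)\geq\delta(f)-\deg g$, and the defect does not change when $f$ is restricted to an affine subspace containing its support.

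Let $K\supseteq\F$ be a field. A {\em $q$-algebra of degree $t$} over $K$ is a finite-dimensional commutative graded algebra $B=B_0\oplus\dots\oplus B_t$, generated by $B_1$ over $B_0=K$, such that
\begin{itemize}
\item $\dim B_t=1$, and multiplication $B_i\times B_{t-i}\to B_t$ is a perfect pairing for all $i$;
\item $\ell^q=0$ for all $\ell\in B_1$.
\end{itemize}
We write $h_i=\dim B_i$, so that $h_i=h_{t-i}$, and we call $h_1$ the {\em rank} of $B$. Since taking $q$-th powers is additive, extending the field $K$ gives a $q$-algebra again.

If $G\in B_i$ is non-zero, then $B[G]=B/\mathrm{Ann}(G)$ is a $q$-algebra of degree $t-i$, of the same dimension as $GB$. For a subspace $W\subseteq B_1$, let $W^b$ be the span of the products of $b$ elements of $W$. Note that
\begin{equation}\label{pig}
W^b\neq0\quad\text{implies}\quad b\leq(q-1)\dim W.
\end{equation}

For $u\geq2$, put $w_u(i(u-1)+s)=(s+1)u^i$, where $i\geq 0$ and $0\leq s\leq u-1$. The function $w_u$ is strictly increasing, and $w_u(x+u-1)=u\,w_u(x)$.

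\begin{lemma}\label{basic}
Let $B$ be a $q$-algebra of degree $t$.
\begin{itemize}
\item[(i)] If $\ell\in B_1$ and $\ell^Q=0\neq\ell^{Q-1}$, then $\dim B\geq Q\dim B[\ell^{Q-1}]$.
\item[(ii)] If $u\geq2$ and $\ell^u=0$ for all $\ell\in B_1$, then $\dim B\geq w_u(t)$.
\item[(iii)] If the rank is at least $s$, where $s\in\{2,3\}$, then $t\geq2$ and $h_i\geq s$ for $1\leq i\leq t-1$. Hence $\dim B\geq 2+s(t-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $0\leq i<Q$, multiplication by $\ell^{Q-1-i}$ maps $\ell^iB/\ell^{i+1}B$ onto $\ell^{Q-1}B$.

(ii) The standard monomials for any term order form a basis of $B$ that is closed under taking divisors. This basis contains a monomial of degree $t$, with exponents $\alpha_i\leq u-1$. So $\dim B\geq\prod(\alpha_i+1)$. Moving a unit from one exponent to another that is at least as large decreases this product. Its minimum is therefore $w_u(t)$.

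(iii) Since $h_t=1<h_1$, we have $t\geq2$. If $h_i<s$ for some $i$ with $2\leq i\leq t-1$, then $h_i\leq i$. Result \ref{mac} gives $h_1=h_{t-1}<s$, a contradiction.
\end{proof}

Let $f\neq0$ have defect $t$, and let $R=\F[x_1,\dots,x_n]$, graded by degree. Let $I$ be the homogeneous ideal that contains all forms of degree larger than $t$ and, for $i\leq t$, exactly those $G\in R_i$ for which
$$\sum_x f(x)G(x)G'(x)=0\quad\text{for all }G'\in R_{t-i}.$$
Put $B(f)=R/I$. This is a $q$-algebra of degree $t$. Indeed, the pairings are perfect by construction, and $\ell^q\in I$ for every linear form $\ell$, because $\ell^qG'$ and $\ell G'$ are the same function.

\begin{lemma}\label{alg}
Let $f\neq0$ have defect $t$ and support $S$, and let $B=B(f)$.
\begin{itemize}
\item[(i)] The rank of $B$ is at most $\dim S$, and $|S|\geq\dim B\geq w_q(t)$.
\item[(ii)] If $|S|=\dim B$, then the polynomials of degree at most $2$ induce a space of functions on $S$ of dimension $h_0+h_1+h_2$.
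\item[(iii)] Let $\ell$ be a linear form with $\ell^{q-1}\neq0$ in $B$. For every $c\in\F$, the function $f_c=(1-(\ell-c)^{q-1})f$ has defect $t-q+1$, and $B(f_c)=B[\ell^{q-1}]$.
\end{itemize}
\end{lemma}
\begin{proof}
If a polynomial vanishes on $S$, then its homogeneous part of highest degree lies in $I$, since the other terms contribute nothing to the sums defining $I$. Hence linear forms that are constant on $S$ lie in $I$. Also, forms representing a homogeneous basis of $B$ are linearly independent on $S$. Together with Lemma \ref{basic}(ii), this gives (i).

In (ii), these forms are a basis for the functions on $S$. By the same observation, the expansion of a polynomial of degree at most $2$ in this basis involves no form of higher degree.

For (iii), note that $\sum_xf_c(x)G(x)=-\sum_xf(x)\ell(x)^{q-1}G(x)$ whenever $\deg G\leq t-q+1$, and that both sides vanish when $\deg G<t-q+1$.
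\end{proof}

The bound $|S|\geq w_q(t)$ is the well-known minimum distance of the generalized Reed--Muller codes \cite{KLP}. We call $f$ {\em non-degenerate} if the rank of $B(f)$ equals $\dim\supp f$. The next lemma reduces our problem to such functions.

\begin{lemma}\label{red}
Let $t=j(q-1)+r$, with $j\geq0$ and $1\leq r\leq q-1$. Let $f$ have support $S$, with $\delta(f)\geq t$ and $\dim S\geq j+2$. Then either $|S|\geq(2r+1)q^j\geq M(j,r)$, or there is a non-degenerate function $g$ with $\delta(g)=t$, $\supp g\subseteq S$ and $\dim\supp g\geq j+2$.
\end{lemma}
\begin{proof}
Among the non-zero functions of defect at least $t$ with support in $S$, choose $g$ with minimal support $S'$.

Suppose that $\dim S'\leq j+1$. Then some affine function $\lambda$ vanishes on $S'$ but not on $S$. The support of $\lambda f$ lies in $S\setminus S'$, and $\delta(\lambda f)\geq t-1$. So $|S|\geq w_q(t)+w_q(t-1)=(2r+1)q^j$.

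Now let $\dim S'\geq j+2$. Let $\ell$ be a linear form that is not constant on $S'$, and let $c$ be one of its values on $S'$. Then $(\ell-c)g$ is non-zero and has smaller support than $g$, so its defect is less than $t$. This forces $\delta(g)=t$ and $\ell\neq0$ in $B(g)$. Hence $g$ is non-degenerate.
\end{proof}

The following lemma deals with a situation that can only arise when $q$ is not a prime.

\begin{lemma}\label{frob}
Let $B$ be a $q$-algebra of degree $t=j(q-1)+r$, with $j\geq1$, $1\leq r\leq q-1$ and $(j,r)\neq(1,1)$. Suppose that there is a non-zero $z\in B_1$ with $z\ell^{q-1}=0$ for all $\ell\in B_1$. Then $\dim B\geq M(j,r)$.
\end{lemma}
\begin{proof}
Let $C=B[z]$, and let $Q$ be the least integer such that $\ell^Q=0$ for all $\ell\in C_1$. Then $2\leq Q\leq q-1$. Choose $\ell\in C_1$ with $\ell^{Q-1}\neq0$. The algebra $D=C[\ell^{Q-1}]$ has degree $t-Q\geq1$.

Let $u$ be the largest power of $p$ dividing $Q$, so that $p\nmid\binom Qu$. For $v\in C_1$, the expression $(\ell+\lambda v)^Q$ is a polynomial in $\lambda$ of degree less than $q$ that vanishes on $\F$. Its coefficient of $\lambda^u$ shows that $\ell^{Q-u}v^u=0$. So $v^u=0$ for all $v\in D_1$. Since $D_1\neq0$, we have $u\geq2$.

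Write $Q=q-\mu u$, with $\mu\geq1$. Then $t-Q\geq(j-1)(q-1)+r+\mu(u-1)$, and $Qu^{\mu-1}\geq Q\mu\geq Q+(\mu-1)u=q-u$. By Lemma \ref{basic}(i) and (ii),
$$\dim B\geq\dim C\geq Q\,w_u(t-Q)\geq u(q-u)\,w_u\big((j-1)(q-1)+r\big).$$

If $u=2$, then $q\geq4$, so $2(q-2)\geq q$ and $2^{q-1}\geq2q$. As $w_2(x)=2^x$, we find $\dim B\geq2^{r+j-1}q^j\geq M(j,r)$.

If $u\geq3$, then $u(q-u)\geq2q$, because $q\geq9$ when $u=3$, and $q-u\geq q/2$ when $u\geq4$. Moreover, $q-1\geq(q/u)(u-1)$ and $u^{q/u}\geq q$, so $w_u(x+q-1)\geq q\,w_u(x)$. Hence $\dim B\geq2q^jw_u(r)\geq2(r+1)q^j\geq M(j,r)$.
\end{proof}

\section{Functions of defect at most $2q-2$}

\begin{lemma}\label{j0}
If $1\leq r\leq q-1$, $\delta(f)\geq r$ and $\dim\supp f\geq2$, then $f$ has weight at least $M(0,r)$.
\end{lemma}
\begin{proof}
For $r=1$, this is trivial. For $r\geq2$, combine Lemmas \ref{red}, \ref{alg}(i) and \ref{basic}(iii).
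\end{proof}

This is the Cayley--Bacharach lemma mentioned in the introduction. For the next range of defects, we use a general linear form over the algebraic closure.

\begin{lemma}\label{j1}
A $q$-algebra $B$ of degree $t=q-1+r$, with $2\leq r\leq q-1$, and of rank $e\geq3$, has dimension at least $2rq$.
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed. By Lemma \ref{frob}, we may also assume that no non-zero $z\in B_1$ annihilates all $\ell^{q-1}$, $\ell\in B_1$. In particular, the open set $O=\{\ell\in B_1:\ell^{q-1}\neq0\}$ is not empty.

For $\ell\in O$, the algebra $B[\ell^{q-1}]$ has degree $r$. If one of these algebras has rank at least $2$, then $\dim B\geq q\cdot2r$ by Lemma \ref{basic}(i) and (iii). So assume that they all have rank $1$.

Regard $B_1$ as the space of linear forms on a projective space $\mathbb P^{e-1}$ over $K$. For $\ell\in O$, the forms $v\in B_1$ with $v\ell^{q-1}=0$ have exactly one common zero $P(\ell)$. This point lies on the hyperplane $\ell=0$. Its coordinates are given by any non-zero row of the matrix of $v\mapsto v\ell^{q-1}$, so $P$ is a morphism on $O$. Let $X$ be the closure of its image. Then $X$ is irreducible, and by our assumption on $z$ it spans $\mathbb P^{e-1}$. In particular, $X$ is neither a point nor a line.

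Suppose that $X$ is a curve. The pairs $(x,H)$, with $x\in X$ and $H$ a hyperplane through $x$, form an irreducible variety of dimension $e-1$. The pairs $(P(\ell),\{\ell=0\})$ form a locally closed subset of the same dimension, so its complement has smaller dimension. Hence a general hyperplane meets $X$ in exactly one point. But by Bertini's theorem, a general hyperplane meets $X$ in $\deg X\geq2$ distinct points. So $\dim X\geq2$.

For $\ell\in O$, we have $B[\ell^{q-1}]\cong K[T]/(T^{r+1})$, and the quotient map is given by evaluation at a vector representing $P(\ell)$. Therefore a form of degree $i\leq r$ that is zero in $B$ vanishes on $X$. Since $\dim X\geq2$, there are three linear forms that are algebraically independent in the coordinate ring of $X$. Hence
$$h_i=h_{t-i}\geq\binom{i+2}2\quad\text{for }0\leq i\leq r.$$
In particular, $h_r=h_{q-1}\geq2r$.

For $r<i<q-1$, Result \ref{mac} gives $h_i\geq\min(i+1,h_{q-1})$. Applying this also to $t-i$, we get $h_i\geq\min\big((q+r+1)/2,\,2r\big)$. So the sum of the numbers $2r-h_i$, for $r<i<q-1$, is at most $(q-r-2)(3r-q-1)/2$ if both factors are positive, and at most $0$ otherwise. The two factors are integers with sum $2r-3$, so in both cases the sum is at most $(r-1)(r-2)/2$. We conclude that
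\begin{align*}
\dim B&\geq2\binom{r+2}3+2r(q-r)-\frac{(r-1)(r-2)}2\\
&=2rq+(r-1)(r-2)\Big(\frac r3-\frac12\Big)\geq2rq.\qedhere
\end{align*}
\end{proof}

For $r=1$, the algebra only gives the bound $3q-1$. The last point has to come from the geometry of the support.

\begin{lemma}\label{r1}
Let $f$ be non-degenerate, with defect $q$ and support $S$, and let $\dim S\geq3$. Then $|S|\geq M(1,1)$.
\end{lemma}
\begin{proof}
Lemmas \ref{alg}(i) and \ref{basic}(iii) give $|S|\geq\dim B(f)\geq3q-1$, which suffices for $q=3$. Suppose that $q\geq4$ and $|S|=3q-1$. Then $h_1=h_2=3$. So we may assume that $S$ spans $\AG(3,q)$, and by Lemma \ref{alg}(ii) the polynomials of degree at most $2$ induce a $7$-dimensional space on $S$.

For a plane $H$, the set $S\setminus H$ is the support of a non-zero function of defect at least $q-1$. By Lemmas \ref{alg}(i) and \ref{j0},
\begin{equation}\label{star}
S\setminus H\text{ is a full line, or it has at least $2q-2$ points.}
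\end{equation}

Some plane $H_1$ contains four points of $S$ that are not all collinear. This is clear if $S$ has three collinear points. Otherwise, the $q+1$ planes through a line joining two points of $S$ share out the other $3q-3>q+1$ points, so one of them contains two more.

Four such points impose independent conditions on polynomials of degree at most $2$. So the products of an equation of $H_1$ with the affine functions induce a space of dimension at most $7-4=3$ on $S$. Hence $S\setminus H_1$ lies in a plane $H_2$. The sets $S\setminus H_1$ and $S\setminus H_2$ are disjoint, and $2(2q-2)>3q-1$. By (\ref{star}), there is an $H\in\{H_1,H_2\}$ such that $S\setminus H$ is a line $L$.

The other $2q-1$ points of $S$ lie on the $q$ lines of $H$ parallel to $L$. One of these lines, say $L_1$, contains at least two of them. The plane $\langle L,L_1\rangle$ misses at most $2q-3$ points of $S$, so by (\ref{star}) these points form a line $L'$. This line lies in $H$ and is disjoint from $L_1$, so it is parallel to $L$. Now the plane $\langle L,L'\rangle$ misses at most $q-1$ points of $S$, contradicting (\ref{star}).
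\end{proof}

\section{Functions of arbitrary defect}

To pass from $j-1$ to $j$, we need a parallel class of hyperplanes, defined over $\F$, in which every slice of the support has large dimension. We show that such a class exists unless Lemma \ref{frob} applies. In this section, all algebras are over $\F$, and a {\em point} of a vector space is a $1$-dimensional subspace.

\begin{lemma}\label{div}
Let $B$ be a $q$-algebra of degree $t$, let $W\subseteq B_1$ be a subspace of dimension $s$, and let $G\in B_{t-b}$ satisfy $GW^b\neq0$. Suppose that $b\geq q-1$ and that $d=s(q-1)-b$ is at most $q-1$. Then at most $d$ points $\langle\ell\rangle$ of $W$ satisfy $G\ell^{q-1}W^{b-q+1}=0$.
\end{lemma}
\begin{proof}
Let $A=\mathrm{Sym}(W)/(\ell^q:\ell\in W)$. For any basis $x_1,\dots,x_s$ of $W$, we have $A=\F[x_1,\dots,x_s]/(x_1^q,\dots,x_s^q)$, which is a $q$-algebra of degree $s(q-1)$. Identify both $B_t$ and $A_{s(q-1)}$ with $\F$. Then the non-zero linear map $A_b\to B_t$, $F\mapsto GF$, is multiplication by a non-zero element $g\in A_d$. As $d<q$, we can regard $g$ as a form of degree $d$ in $\mathrm{Sym}(W)$.

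The condition on $\ell$ says that $g\ell^{q-1}=0$ in $A$. Taking $\ell=x_1$, we see that this means that $\ell$ divides $g$. The form $g$ has at most $d$ linear factors, up to scalars.
\end{proof}

\begin{lemma}\label{slice}
Let $B$ be a $q$-algebra of degree $t=j(q-1)+r$, with $j\geq2$ and $1\leq r\leq q-1$, and of rank $e\geq j+2$. Suppose that $B[\ell^{q-1}]$ has rank at most $j$ for every $\ell\in B_1$ with $\ell^{q-1}\neq0$. Then there is a non-zero $z\in B_1$ with $z\ell^{q-1}=0$ for all $\ell\in B_1$.
\end{lemma}
\begin{proof}
We may assume that $x_1^{q-1}\neq0$ for some $x_1\in B_1$. If $\ell^{q-1}\neq0$, then $B[\ell^{q-1}]$ has degree $(j-1)(q-1)+r$, so by (\ref{pig}) its rank is exactly $j$. Equivalently, the subspace $N(\ell)=\{v\in B_1:v\ell^{q-1}=0\}$ has codimension $j$ in $B_1$.

{\bf Step 1: a subspace $\Lambda$.} Let $C$ be a $q$-algebra of degree $i(q-1)+r$ and rank $i+1$, where $i\geq1$. Lemma \ref{div}, with $G=1$ and $W=C_1$, shows that $\ell^{q-1}\neq0$ for some $\ell\in C_1$. As $\ell$ is zero in $C[\ell^{q-1}]$, this algebra has rank at most $i$, and hence exactly $i$ by (\ref{pig}).

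Applying this repeatedly, starting from $B[x_1^{q-1}]$, we find $x_1,\dots,x_j\in B_1$ such that $\Pi=(x_1\cdots x_j)^{q-1}$ is non-zero and $B[\Pi]$ has degree $r$ and rank $1$. Put
$$\Lambda=\langle x_1,\dots,x_j\rangle,\qquad U=\{v\in B_1:v\Pi=0\}.$$
Then $\dim\Lambda=j$ by (\ref{pig}), $U$ is a hyperplane of $B_1$ containing $\Lambda$, and $\Pi y^r\neq0$ for every $y\in B_1\setminus U$.

For any basis $\ell_1,\dots,\ell_j$ of $\Lambda$, the product $(\ell_1\cdots\ell_j)^{q-1}$ spans $\Lambda^{j(q-1)}$, so it is a non-zero multiple of $\Pi$. It follows that every non-zero $\ell\in\Lambda$ satisfies $\ell^{q-1}\neq0$, $N(\ell)\subseteq U$ and $N(\ell)\cap\Lambda=\langle\ell\rangle$. Comparing dimensions gives $N(\ell)+\Lambda=U$.

{\bf Step 2: the element $z$.} Fix $y_0\in B_1\setminus U$. The space $\Lambda^{j(q-1)-1}$ is spanned by $j$ monomials, and $\dim U>j$. So there is a non-zero $z\in U$ with
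$$zy_0^r\Lambda^{j(q-1)-1}=0.$$
We claim that $z\ell^{q-1}=0$ for every non-zero $\ell\in\Lambda$. Write $z=v+\pi$, with $v\in N(\ell)$ and $\pi\in\Lambda$. Suppose that $\pi\notin\langle\ell\rangle$. Extend $\ell,\pi$ to a basis $\ell,\pi,\ell_3,\dots,\ell_j$ of $\Lambda$, and put $F=\ell^{q-1}\pi^{q-2}(\ell_3\cdots\ell_j)^{q-1}$. Then $F\in\Lambda^{j(q-1)-1}$, while $zy_0^rF=y_0^r\pi F$ is a non-zero multiple of $y_0^r\Pi$. This contradiction proves the claim.

{\bf Step 3: $zy^{q-1}=0$ for all $y\in B_1\setminus U$.} Put $W=\Lambda+\langle y\rangle$. If $zW^{t-1}\neq0$, then Lemma \ref{div}, with $G=z$, shows that at most $q-r$ points $\langle\ell\rangle$ of $W$ satisfy $z\ell^{q-1}=0$. But $\Lambda$ has at least $q+1$ points, and they all satisfy this by Step 2. Hence $zW^{t-1}=0$.

On the other hand, $W^t$ contains $\Pi y^r\neq0$. By Lemma \ref{div}, with $G=1$, all but at most $q-1-r$ points $\langle\ell\rangle$ of $W$ satisfy $\ell^{q-1}W^{t-q+1}\neq0$. For such an $\ell$, the image of $W$ in $B[\ell^{q-1}]$ has dimension at least $j$, by (\ref{pig}). So $W+N(\ell)=B_1$, and
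$$z\ell^{q-1}B_{t-q}=z\ell^{q-1}W^{t-q}\subseteq zW^{t-1}=0.$$
Since the pairing is perfect, $z\ell^{q-1}=0$.

Thus the coordinates of $z\ell^{q-1}$ are functions of $\ell$ on the $j$-dimensional affine space $y+\Lambda$, of degree at most $q-1$ and of weight at most $q-2$. By Lemma \ref{alg}(i), a non-zero function of this degree has weight at least $q^{j-1}\geq q$. So these functions are zero, and in particular $zy^{q-1}=0$.

Finally, the coordinates of $z\ell^{q-1}$ are forms of degree $q-1$ in $\ell\in B_1$ that vanish on the affine hyperplane $y_0+U$. A polynomial of degree less than $q$ that vanishes on a whole affine space over $\F$ is the zero polynomial. So the dehomogenized forms are zero, and hence so are the forms themselves.
\end{proof}

\begin{theorem}\label{fun}
Let $j\geq0$ and $1\leq r\leq q-1$. If $f$ is a function on $\AG(n,q)$ with $\delta(f)\geq j(q-1)+r$ and $\dim\supp f\geq j+2$, then $f$ has weight at least $M(j,r)$.
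\end{theorem}
\begin{proof}
We use induction on $j$. The case $j=0$ is Lemma \ref{j0}. By Lemma \ref{red}, we may assume that $f$ is non-degenerate and has defect exactly $j(q-1)+r$. Then $B=B(f)$ has rank at least $j+2$, and the weight of $f$ is at least $\dim B$. The case $j=1$ now follows from Lemmas \ref{j1} and \ref{r1}.

Let $j\geq2$. Suppose first that there is a linear form $\ell$ such that $\ell^{q-1}\neq0$ in $B$ and $B[\ell^{q-1}]$ has rank at least $j+1$. By Lemma \ref{alg}(iii) and (i), each of the $q$ functions $f_c$ has defect $(j-1)(q-1)+r$ and a support of dimension at least $j+1$. These supports partition $\supp f$. By the induction hypothesis, $f$ has weight at least $qM(j-1,r)=M(j,r)$.

If there is no such $\ell$, then Lemmas \ref{slice} and \ref{frob} give $\dim B\geq M(j,r)$.
\end{proof}

\begin{corollary}\label{rm}
Let $1\leq k\leq n-1$ and $0\leq a\leq q-2$. A word $f$ of $\mathrm{RM}_q(k(q-1)+a,n)$ of weight less than $M(n-k-1,q-1-a)$ has its support in an affine subspace of codimension $k$. In suitable affine coordinates,
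$$f=(1-x_1^{q-1})\cdots(1-x_k^{q-1})\,g(x_{k+1},\dots,x_n),\qquad\deg g\leq a.$$
\end{corollary}
\begin{proof}
We have $\delta(f)\geq(n-k-1)(q-1)+(q-1-a)$, so Theorem \ref{fun} gives $\dim\supp f\leq n-k$. The restriction $g$ of $f$ to an $(n-k)$-space containing the support has the same defect as $f$. Hence $\deg g\leq a$.
\end{proof}

So below this threshold, the codes $\mathrm{RM}_q(k(q-1)+a,n)$ and $\mathrm{RM}_q(a,n-k)$ have the same weights. For $k=n-2$, $a=3$ and $q\geq7$, the threshold is $2q(q-4)$, which closes the gap in Result \ref{llw}.

\section{Partial covers of $\PG(n,q)$}

The following examples show that the thresholds are already attained by products of affine functions.

\begin{example}\label{ex}\upshape
Let $1\leq k\leq n-1$ and $0\leq a\leq q-2$. Take the hyperplane at infinity of $\AG(n,q)$ and the hyperplanes $x_i=c$, for $1\leq i\leq k-1$ and $c\neq0$. Add one of the following families.
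\begin{itemize}
\item If $a\leq q-3$, add the hyperplanes $x_k=c$, for $c\neq0,1$, and any $a+1$ of the hyperplanes $x_{k+1}=c$. There are $2(q-a-1)q^{n-k-1}$ holes.
\item If $a=q-2$, add the hyperplanes $x_k=c$ and $x_{k+1}=c$, for $c\neq0,1$, and the hyperplane $x_k+\gamma x_{k+1}=1+\gamma$, for a fixed $\gamma\neq0,-1$. There are $3q^{n-k-1}$ holes.
\item If $q=3$, $a=1$ and $k\leq n-2$, add instead the hyperplanes $x_i=2$, for $i=k,k+1,k+2$. There are $8\cdot3^{n-k-2}$ holes.
\end{itemize}
In each case, we obtain $k(q-1)+a+1$ hyperplanes whose holes span a subspace of codimension $k-1$.
\end{example}

\begin{theorem}\label{main}
Let $q\geq3$, $1\leq k\leq n-1$ and $0\leq a\leq q-2$. If a partial cover of $\PG(n,q)$ by $k(q-1)+a+1$ hyperplanes has fewer than $M(n-k-1,q-1-a)$ holes, then its holes lie in a subspace of codimension $k$. For every choice of $q$, $n$, $k$ and $a$, there is a partial cover of this size with exactly $M(n-k-1,q-1-a)$ holes for which the conclusion fails.
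\end{theorem}
\begin{proof}
Take one of the hyperplanes as the hyperplane at infinity, and let $f$ be the product of affine equations of the others. Then $\deg f\leq k(q-1)+a$, and $\supp f$ is the set of holes. The first statement follows from Corollary \ref{rm}, and the second from Example \ref{ex}.
\end{proof}

For $k=1$, we obtain the optimal form of Result \ref{dsv}.

\begin{corollary}\label{k1}
Let $n\geq2$ and $0\leq a\leq q-2$. Let $\S$ be a partial cover of $\PG(n,q)$ by $q+a$ hyperplanes, with fewer than $M(n-2,q-1-a)$ holes. (For $a\leq q-3$, this number is $2(q-a-1)q^{n-2}$.) Then the holes lie in one hyperplane, and their number is between $q^{n-1}-aq^{n-2}$ and $q^{n-1}$. If $q$ is a prime and $a\leq(q-1)/2$, then $\S$ contains $q$ hyperplanes through a common $(n-2)$-space.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the holes lie in a hyperplane $\pi$. They avoid the intersection of $\pi$ with any member of $\S$, so there are at most $q^{n-1}$ of them. The lower bound is Lemma \ref{alg}(i), applied to the function $f$ in the previous proof.

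If $q$ is a prime and $a\leq(q-1)/2$, then $\S\cup\{\pi\}$ is a cover with fewer than $3(q+1)/2$ hyperplanes, and Result \ref{prime} applies.
\end{proof}

\begin{remark}\upshape
We have $q^{n-1}<M(n-2,q-1-a)$ exactly when $a<(q-2)/2$. So Result \ref{dsv} holds for all $a<(q-2)/2$, and by Example \ref{ex} it fails for every $a$ with $(q-2)/2\leq a\leq q-2$. The example with $a=(q-2)/3$ in \cite{DSV} has $q+a>q$ holes in the plane. It shows that the auxiliary planar statement used there is sharp, but it does not limit the range of Result \ref{dsv}.
\end{remark}

\begin{remark}\upshape
For primes $q\geq5$, the condition $a\leq(q-1)/2$ in Corollary \ref{k1} cannot be relaxed. The projective triangle is a blocking set of $\PG(2,q)$ with $3(q+1)/2$ points, which lie on the sides of a triangle, $(q+3)/2$ on each side. Each vertex belongs to the set and lies on $(q-1)/2$ tangent lines. Delete a vertex, dualize, and take the cone over the resulting set of lines in $\PG(n,q)$. This gives a partial cover with $a=(q+1)/2$ and with $(q-1)q^{n-2}/2<M(n-2,q-1-a)$ holes. At most $(q+3)/2<q$ of its hyperplanes pass through a common $(n-2)$-space.
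\end{remark}

\end{document}
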